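\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\cT{\mathcal{T}}
\def\fs{\mathfrak{s}}
\def\HFp{\operatorname{HF}^+}
\def\HFred{\operatorname{HF}_{\mathrm{red}}}
\def\CFKi{\operatorname{CFK}^{\infty}}
\def\CZhat{\widehat{\mathcal{C}}_\Z}
\def\CZ{\mathcal{C}_\Z}
\def\conn{\mathbin{\#}}
\def\Jt{\tilde{J}}

\title[Infinite rank from correction terms]{Homology concordance and infinite rank from correction terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CZhat$ be the homology concordance group of knots in homology spheres that bound homology balls, and $\CZ$ the subgroup of knots in $S^3$. We give a short proof of Zhou's theorem that $\CZhat/\CZ$ has a $\Z^\infty$ subgroup. The proof uses no knot Floer homology. It compares the $d$-invariants of two surgeries on a knot, by means of one exact triangle and two definite cobordisms.
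\end{abstract}

\maketitle

\section{Introduction}

Concordance of knots in $S^3$ has a natural extension to oriented knots in oriented integer homology spheres. Pairs $(Y,K)$ and $(Y',K')$ are \emph{homology concordant} if some smooth homology cobordism from $Y$ to $Y'$ contains a smooth annulus running from $K$ to $K'$. The classes of pairs for which $Y$ bounds a homology ball form an abelian group $\CZhat$ under connected sum, with $-(Y,K)=(-Y,-K)$. Knots in $S^3$ give a subgroup $\CZ$.

Levine \cite{Lev} proved that $\CZhat/\CZ\neq0$. Hom, Levine and Lidman \cite{HLL} showed, using $d$-invariants, that this quotient is infinitely generated, and, using knot Floer homology, that it has an element of infinite order. Zhou then proved the following.

\begin{theorem}[Theorem 1.1 in \cite{Zhou}]\label{thm:main}
The group $\CZhat/\CZ$ has a subgroup isomorphic to $\Z^\infty$.
\end{theorem}

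Zhou computes the knot Floer complexes of a family of surgery cores with the filtered mapping cone formula of \cite{HL}, and then studies their tensor products up to local equivalence. Dai, Hom, Stoffregen and Truong \cite{DHST} later showed that the same knots span a summand, by combining Zhou's computation with a classification of local equivalence classes over a new ring.

We prove Theorem \ref{thm:main} by returning to $d$-invariants. For a knot $K$ in a homology sphere $Y$ and an odd integer $p\geqslant1$, set
\[
\theta_p(Y,K)=d\big(Y_p(K)\big)-d\big(Y_{1/2}(K)\big)-\frac{p-1}{4},
\]
where $Y_r(K)$ is the $r$-surgery and $d$ is taken in the unique spin structure. As in \cite{HLL}, let $N(Y)$ be the least $N\geqslant0$ with $U^N\HFred(Y)=0$. Our obstruction is a bound that does not depend on $p$.

\begin{proposition}\label{prop:upper}
For every odd $p\geqslant1$, the number $\theta_p$ is a homology concordance invariant, and $\theta_p(Y,K)\leqslant2N(Y)$.
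\end{proposition}

The examples are as follows. For a knot $J\subset S^3$, let $M_J=S^3_{-1}(J)$, let $\Jt\subset M_J$ be the core of the surgery, and put
\[
(Y_J,K_J)=(M_J,\Jt)\conn(-M_J,O),
\]
where $O$ denotes an unknot. This pair lies in $\CZhat$ because $M_J\conn-M_J$ bounds a homology ball. Write $V_0(J)=-\frac12d(S^3_1(J))$. Call $J$ \emph{positively unknottable} if changing some positive crossings in a diagram of $J$ produces the unknot.

\begin{proposition}\label{prop:lower}
If $J$ is positively unknottable, $k\geqslant1$, and $p\geqslant k$ is odd, then
\[
\theta_p\big(\#_k(Y_J,K_J)\big)\geqslant2V_0(J).
\]
\end{proposition}

So no nonzero multiple of $(Y_J,K_J)$ is homology concordant to a knot in a manifold with $N<V_0(J)$. Since $N$ of a connected sum is the maximum of $N$ over the summands, Theorem \ref{thm:main} follows by letting $V_0(J)$ grow, for instance along the torus knots $T_{2,4n-1}$.

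\begin{remark}
The closest earlier argument is the proof of infinite generation in \cite{HLL}. From that paper come the idea of bounding a difference of $d$-invariants by $2N(Y)$, the use of cores of $-1$-surgeries, and the device of summing with $(-M_J,O)$. The case $p=1$ of Proposition \ref{prop:upper} follows from their Proposition 1.4, which is proved there with the mapping cone formula. They compare only the slopes $1/n$, and leave open whether their generators have infinite order \cite[Remark 1.6]{HLL}. The new step here is to let the slope $p$ grow with the number of summands, which makes the lower bound survive connected sums. We do not recover the summand theorem of \cite{DHST}.
\end{remark}

Zhou also proves a refinement suggested by JungHwan Park, and it follows from our argument as well. Call a pair \emph{topologically trivial} if it is joined to $(S^3,O)$ by a locally flat annulus in a topological homology cobordism.

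\begin{theorem}[\cite{Zhou}]\label{thm:top}
The subgroup in Theorem \ref{thm:main} can be chosen to be generated by topologically trivial pairs.
\end{theorem}

\subsection*{Organization}
Section \ref{sec:inv} recalls what we need from Heegaard Floer homology and proves Proposition \ref{prop:upper}. Section \ref{sec:core} proves Proposition \ref{prop:lower}. Section \ref{sec:ind} deduces the two theorems.

\section{Concordance invariants from correction terms}\label{sec:inv}

We work over $\F=\Z/2\Z$. Let $\cT_a$ be the \emph{tower} $\F[U,U^{-1}]/U\F[U]$, graded so that $U$ has degree $-2$ and the lowest nonzero element has grading $a$. We recall the following from \cite[Section 4]{OSabs}. For a rational homology sphere $Z$ with a spin$^c$ structure $\fs$,
\[
\HFp(Z,\fs)\cong\cT_{d(Z,\fs)}\oplus\HFred(Z,\fs),
\]
and the second summand is killed by a power of $U$. The invariant $d$ is additive under connected sum, is an even integer for a homology sphere, and vanishes for $S^3$. When $|H_1(Z)|$ is odd and $\fs$ is the spin structure, we omit $\fs$.

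For a knot $K$ in a homology sphere $Y$, label the spin$^c$ structures on $Y_0(K)$ by $i=c_1/2\in\Z$. The module $\HFp(Y_0(K),0)$ contains a tower $\cT_{d_{1/2}(Y_0(K))}$, with $d_{1/2}(Y_0(K))\in\frac12+2\Z$.

We use three further results of Ozsv\'ath and Szab\'o. The first is a consequence of duality and the K\"unneth formula \cite[Proposition 2.5 and Theorem 1.5]{OSprop}, noted in \cite[Section 1]{HLL}:
\begin{equation}\label{eq:N}
N(-Y)=N(Y),\qquad N(Y\conn Y')=\max\{N(Y),N(Y')\}.
\end{equation}
Note also that $N(S^3)=0$.

\begin{theorem}[Theorem 9.6 in \cite{OSabs}, in cobordism form]\label{thm:def}
Let $W$ be a negative definite cobordism from $Z_0$ to $Z_1$, both rational homology spheres, with $b_1(W)=0$. For every spin$^c$ structure $\fs$ on $W$,
\[
d(Z_1,\fs|_{Z_1})-d(Z_0,\fs|_{Z_0})\geqslant\frac{c_1(\fs)^2+b_2(W)}{4}.
\]
\end{theorem}

\begin{theorem}[Theorem 9.19 in \cite{OSprop}, with gradings from Section 7 of \cite{OSabs}]\label{thm:triangle}
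For a knot $K$ in a homology sphere $Y$ and odd $p\geqslant1$, there is an exact sequence of $\F[U]$-modules
\[
\HFp(Y)\xrightarrow{\ F\ }\bigoplus_{i\in p\Z}\HFp(Y_0(K),i)\xrightarrow{\ G\ }\HFp(Y_p(K)),
\]
the last group being taken in the spin structure. The component $F_0$ of $F$ in the summand $i=0$ has degree $-\frac12$, and the restriction of $G$ to that summand has degree $\frac{p-3}{4}$.
\end{theorem}

We also record how surgeries on a core are computed. If $K$ has meridian $\mu$ and Seifert longitude $\lambda$, then the core $\tilde K$ in $M=Y_{1/m}(K)$ has the same exterior, with meridian $\mu+m\lambda$ and longitude $\lambda$. Hence, with the convention $Y_{1/0}(K)=Y$,
\begin{equation}\label{eq:core}
M_0(\tilde K)=Y_0(K),\qquad M_{1/r}(\tilde K)=Y_{1/(m+r)}(K).
\end{equation}

The idea for Proposition \ref{prop:upper} is to compare both surgeries in $\theta_p$ with the zero surgery.

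\begin{lemma}\label{le:zero}
For a knot $K$ in a homology sphere $Y$ and odd $p\geqslant1$,
\[
0\leqslant d(Y_p(K))-d_{1/2}(Y_0(K))-\frac{p-3}{4}\leqslant2N(Y).
\]
\end{lemma}

\begin{proof}
Let $\cT\subset\HFp(Y_0(K),0)$ be the tower with gradings in $\frac12+2\Z$, and suppose $x\in\cT$ is homogeneous with $G(x)=0$. By exactness $x=F_0(y)$ for some $y\in\HFp(Y)$. Since $F_0$ has degree $-\frac12$, we may take $y$ homogeneous of odd grading. The tower of $\HFp(Y)$ lies in even gradings, so $U^{N(Y)}y=0$, and therefore $U^{N(Y)}x=0$.

Thus the kernel of $G|_\cT$ is spanned by the $j$ lowest homogeneous elements of $\cT$, for some $0\leqslant j\leqslant N(Y)$. The image $G(\cT)$ is nonzero and $U$ acts surjectively on it, so it is the tower of $\HFp(Y_p(K))$. Its lowest grading is $d_{1/2}(Y_0(K))+2j+\frac{p-3}{4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Surgery along the annulus of a homology concordance gives a homology cobordism between the $r$-surgeries on its two ends. For $r=p$ or $r=\frac12$, this cobordism has $H^2(\,\cdot\,;\Z/2\Z)=0$ and so is spin. Theorem \ref{thm:def}, applied in both directions, shows that its ends have equal $d$-invariants. Hence $\theta_p$ is an invariant.

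The upper bound in Lemma \ref{le:zero} reads
\[
d(Y_p(K))-\tfrac{p-1}{4}\leqslant d_{1/2}(Y_0(K))-\tfrac12+2N(Y).
\]
Now apply the lower bound, with $p=1$, to the core in $Y_1(K)$. By \eqref{eq:core} it reads
\[
d(Y_{1/2}(K))\geqslant d_{1/2}(Y_0(K))-\tfrac12.
\]
Subtracting gives $\theta_p(Y,K)\leqslant2N(Y)$.
\end{proof}

\section{The core of surgery on positively unknottable knots}\label{sec:core}

Each of the two $d$-invariants in $\theta_p$ is controlled by a definite cobordism. Both constructions are of a familiar kind: compare the subadditivity of $\nu^+$ in \cite{BCG} for the first, and the crossing change inequality in \cite{Peters} for the second.

\begin{lemma}\label{le:slide}
Let $p$ be odd, and let $(Y,K)=\#_{i=1}^p(Z_i,L_i)$, where each $L_i$ is a knot in a homology sphere $Z_i$ whose $+1$-surgery is $S^3$. Then $d(Y_p(K))\geqslant\frac{p-1}{4}$.
\end{lemma}

\begin{lemma}\label{le:cross}
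Let $J$ be positively unknottable, let $K$ be any knot in a homology sphere $Y$, and put $(Y',K')=(Y,K)\conn(M_J,\Jt)$. Then $d(Y'_{1/2}(K'))\leqslant d(Y_{1/2}(K))$.
\end{lemma}

We first deduce the proposition from the lemmas.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Summing a pair with $(-M_J,O)$ adds a connected summand $-M_J$ to each of its surgeries. This leaves $\theta_p$ unchanged, because $d$ is additive. So it suffices to treat $(Y,K)=\#_k(M_J,\Jt)$.

By \eqref{eq:core}, $+1$-surgery on $\Jt$ is $S^3$, and $\frac12$-surgery on $\Jt$ is $S^3_1(J)$. Apply Lemma \ref{le:slide} to $k$ copies of $(M_J,\Jt)$ and $p-k$ copies of $(S^3,O)$, and apply Lemma \ref{le:cross} $k-1$ times. We obtain
\[
d(Y_p(K))\geqslant\tfrac{p-1}{4},\qquad d(Y_{1/2}(K))\leqslant d(S^3_1(J))=-2V_0(J).
\]
Hence $\theta_p(Y,K)\geqslant2V_0(J)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:slide}]
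Regard $L_1,\dots,L_p$ as a link in $Y$ with one component in each summand, and attach a $+1$-framed $2$-handle along every component. This gives a cobordism $X$ from $Y$ to $S^3$ with $H_1(X)=0$. The handles give a basis $e_1,\dots,e_p$ of $H_2(X)$ with $e_i\cdot e_j=\delta_{ij}$.

Slide the first handle once over each of the others, along the bands that form the connected sum $K$. The new handle represents $w=e_1+\dots+e_p$, so it is attached along $K$ with framing $w\cdot w=p$. Attaching it first decomposes $X$ as $X_1\cup X_2$. Here $X_1$ is the trace of $p$-surgery on $K$, and $X_2$ is a positive definite cobordism from $Y_p(K)$ to $S^3$ with $b_1=0$ and $b_2=p-1$.

The class $w$ is characteristic, and it is represented by a capped Seifert surface in the interior of $X_1$. So $w_2(X)$ is dual to a surface that misses $X_2$, and $X_2$ is spin. Thus $-X_2$ is a negative definite spin cobordism from $S^3$ to $Y_p(K)$. Theorem \ref{thm:def} with $c_1=0$ gives the claim.
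\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cross}]
Let $E$ be the exterior of $J$. Around each positive crossing to be changed, place a small circle that encloses the two strands and has linking number zero with $J$. These circles $\gamma_1,\dots,\gamma_u\subset E$ form an unlink in $S^3$, and $-1$-surgery on $\gamma_i$ changes the corresponding crossing from positive to negative. Together these surgeries turn $E$ into the exterior of the unknot, and they preserve the meridian and the longitude. They therefore turn $(M_J,\Jt)$ into the core of $-1$-surgery on the unknot, which is $(S^3,O)$.

Form the connected sum $(Y',K')$ using a ball inside the surgery solid torus of $M_J$. Then $E$ lies in the complement of $K'$, and hence in $Y'_{1/2}(K')$. Each $\gamma_i$ bounds a surface in $E$. Consequently the $\gamma_i$ have linking number zero with $K'$, and their Seifert framings and mutual linking numbers in $Y'_{1/2}(K')$ are the same as in $S^3$.

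It follows that $-1$-surgery on all the $\gamma_i$ takes $(Y',K')$ to $(Y,K)$ and preserves the slope $\frac12$. The trace of this surgery is a cobordism from $Y'_{1/2}(K')$ to $Y_{1/2}(K)$ with $b_1=0$ and intersection form $\langle-1\rangle^{\oplus u}$. Apply Theorem \ref{thm:def} with $c_1=(1,\dots,1)$, for which $c_1^2+b_2=0$.
\end{proof}

\section{Linear independence of the pairs $(Y_J,K_J)$}\label{sec:ind}

\begin{proposition}\label{prop:ind}
Let $J_1,J_2,\dots$ be positively unknottable knots such that $V_0(J_n)>0$ for all $n$, and $V_0(J_n)>N(M_{J_m})$ whenever $m<n$. Then the pairs $(Y_{J_n},K_{J_n})$ are linearly independent in $\CZhat/\CZ$.
\end{proposition}

\begin{proof}
Suppose there is a nontrivial relation. Let $n$ be the largest index with a nonzero coefficient $k$. After changing all signs if necessary, $k>0$. Move the other terms to the opposite side. Then $\#_k(Y_{J_n},K_{J_n})$ is homology concordant to a pair $(Z,L)$, where $Z$ is a connected sum of $S^3$ and copies of $\pm M_{J_m}$ with $m<n$. By \eqref{eq:N}, $N(Z)<V_0(J_n)$. For any odd $p\geqslant k$, Propositions \ref{prop:lower} and \ref{prop:upper} give
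\[
2V_0(J_n)\leqslant\theta_p\big(\#_k(Y_{J_n},K_{J_n})\big)=\theta_p(Z,L)\leqslant2N(Z),
\]
which is a contradiction.
\end{proof}

Since $N$ is always finite, every sequence of positively unknottable knots with $V_0\to\infty$ has a subsequence to which Proposition \ref{prop:ind} applies.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The torus knot $T_{2,4n-1}$ is unknotted by changing $2n-1$ of the positive crossings in its standard diagram. An alternating knot of signature $\sigma\leqslant0$ has $V_0=\lceil-\sigma/4\rceil$ \cite[Corollary 1.5]{OSalt}. Here $\sigma=2-4n$, so $V_0(T_{2,4n-1})=n$. Apply Proposition \ref{prop:ind} to a subsequence.
\end{proof}

\begin{remark}
One can keep the whole family. For $J=T_{2,4n-1}$, N\'emethi's computation \cite[Example 8.1]{Nem} shows that $N(M_J)$ is the number of integers at least $2n-1$ that lie outside the semigroup generated by $2$ and $4n-1$. This number is $n$, so Proposition \ref{prop:ind} applies directly to $J_n=T_{2,4n-1}$, $n\geqslant1$.
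\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:top}]
As in \cite{Zhou}, we replace $T_{2,4n-1}$ by $J=\#_{2n-1}D$, where $D$ is the untwisted Whitehead double of the right-handed trefoil with a positive clasp. Changing one positive crossing in each clasp unknots $J$. By \cite[Proposition 6.1]{HKL}, $\CFKi(J)$ is filtered homotopy equivalent to the direct sum of $\CFKi(T_{2,4n-1})$ and an acyclic complex. The invariant $V_0$ is determined by $\CFKi$ and is unaffected by acyclic summands (see \cite[Proposition 1.6 and Section 2.2]{NiWu}), so $V_0(J)=n$. Hence Proposition \ref{prop:ind} applies to a subsequence of these knots.

Each such $J$ has Alexander polynomial one. By \cite{FQ}, it is joined to the unknot by a locally flat annulus in $S^3\times I$ with a product neighborhood. Performing $-1$-surgery along this annulus gives a topological homology cobordism from $M_J$ to $S^3$, in which the surgery cores sweep out a locally flat annulus from $\Jt$ to $O$. So $(M_J,\Jt)$ is topologically trivial. The same cobordism, with the opposite orientation, shows that $(-M_J,O)$ is topologically trivial. Therefore so is their sum $(Y_J,K_J)$.
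\end{proof}

\end{document}
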